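\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\nlc}{nlc}
\DeclareMathOperator{\pos}{pos}
\newtheorem{oproblem}{Open Problem}
\newcounter{ctrclaim}[section]
\newcommand{\clm}[1]{\par\medskip\refstepcounter{ctrclaim}\noindent{\bf Claim \thectrclaim. }{\em #1}\par\noindent}
\newcommand{\restated}[2]{\par\medskip\noindent{\bf Theorem~\ref{#1} (restated).} {\it #2}\par}

\title{The Classical Upper Bounds on Clique-Width\\ Are Attained}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The clique-width of a graph is at most $3\cdot 2^{k-1}$ if its treewidth is~$k$ (Corneil and Rotics) and at most $2^{k+1}-1$ if its rank-width is~$k$ (Oum and Seymour).
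We prove that both bounds are attained for every $k\geq 1$.
This closes the gap that Corneil and Rotics left between their upper bound and their lower bound of $2^{\lfloor k/2\rfloor-1}$.
We then turn to complementation, which at most doubles the clique-width (Courcelle and Olariu).
For every $k\geq 4$ we construct a graph of clique-width~$k$ whose complement has clique-width exactly~$2k$.
It follows that Johansson's bound on clique-width in terms of NLC-width is also attained for every $k\geq 4$.
All of our proofs rely on one lemma, which locates a well-behaved subexpression in every expression that builds a sufficiently deep tree-like graph from few labels.
\end{abstract}

\section{Introduction}\label{s-intro}

The clique-width~$\cw(G)$ of a graph~$G$ counts the labels needed to assemble~$G$ from single vertices when vertices with a common label can no longer be told apart (definitions are given in Section~\ref{s-prelim}).
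Given such a construction with a bounded number of labels, every problem expressible in monadic second-order logic with quantification over vertex sets can be solved in linear time~\cite{CMR00}.
Computing clique-width is NP-hard~\cite{FRRS09}, so one often obtains the construction indirectly, by converting a decomposition of another kind or a construction of the complement~$\overline{G}$.
The cost of the standard conversions is bounded as follows, where $\tw$, $\rw$ and $\nlc$ denote treewidth, rank-width and NLC-width, and~$G$ is any graph with at least one edge:
\begin{align}
\cw(G)&\leq 3\cdot 2^{\tw(G)-1} &&\text{(Corneil and Rotics~\cite{CR05}),}\label{e-tw}\\
\cw(G)&\leq 2^{\rw(G)+1}-1 &&\text{(Oum and Seymour~\cite{OS06}),}\label{e-rw}\\
\cw(\overline{G})&\leq 2\cw(G) &&\text{(Courcelle and Olariu~\cite{CO00}),}\label{e-co}\\
\cw(G)&\leq 2\nlc(G) &&\text{(Johansson~\cite{Jo98}).}\label{e-nlc}
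\end{align}
The running times of algorithms based on clique-width are typically at least exponential in the number of labels, so even the constants in these bounds matter.
This leads to our research question:

\smallskip
\noindent
{\it Can any of the bounds \eqref{e-tw}--\eqref{e-nlc} be improved?}

\smallskip
\noindent
We first summarize what is known.
Courcelle and Olariu~\cite{CO00} proved that graphs of treewidth~$k$ have clique-width at most $2^{k+1}+1$.
Corneil and Rotics~\cite{CR05} improved this to~\eqref{e-tw} and constructed graphs of treewidth~$k$ and clique-width at least $2^{\lfloor k/2\rfloor-1}$.
Their graphs also show that~\eqref{e-rw} has to be exponential; see the survey of Oum~\cite{Ou17}.

Better lower bounds are implicit in work on twin-width.
For $0<\varepsilon\leq\frac12$ and $t>1/\varepsilon$, Bonnet and D\'epr\'es~\cite{BD23} added~$t$ vertices to a deep tree to obtain a graph of twin-width greater than $2^{(1-\varepsilon)t}$.
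This graph has treewidth and rank-width at most $t+1$.
By a result of Baril, Couceiro and Lagerkvist~\cite{BCL26}, the twin-width of a graph~$G$ is at most $2\cw(G)-1$.
Taking $t=k-1$ and~$\varepsilon$ close to~$1/t$, we obtain for each $k\geq 4$ a graph of treewidth and rank-width at most~$k$ whose clique-width exceeds~$2^{k-3}$.
This determines the order of magnitude in~\eqref{e-tw} and~\eqref{e-rw}, but leaves gaps of a factor of about~$12$ and~$16$, respectively.
The path on four vertices attains both bounds for $k=1$.
To the best of our knowledge, neither bound was known to be attained for any $k\geq 2$.
For~\eqref{e-co} and~\eqref{e-nlc} we refer to the survey of Gurski~\cite{Gu17}; we know of no earlier proof that the factor~$2$ in these bounds is needed for graphs of large width.

\medskip
\noindent
{\bf Our Contribution.}
We show that none of the four bounds can be improved.
In Section~\ref{s-tw} we determine the largest clique-width of a graph of given treewidth.

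\begin{theorem}\label{t-tw}
For every $k\geq 1$, there is a chordal graph of treewidth~$k$ and clique-width $3\cdot 2^{k-1}$.
\end{theorem}

In Section~\ref{s-rw} we do the same for rank-width.

\begin{theorem}\label{t-rw}
For every $k\geq 1$, there is a graph of rank-width~$k$ and clique-width $2^{k+1}-1$.
\end{theorem}

In Section~\ref{s-co} we prove that complementation can double the clique-width.

\begin{theorem}\label{t-co}
For every $k\geq 4$, there is a graph~$G$ with $\cw(G)=k$ and $\cw(\overline{G})=2k$.
\end{theorem}

The upper bounds are proved by following a given decomposition, so the difficulty is that an optimal construction may follow a completely different one.
We overcome this in Section~\ref{s-tool}.
There we show that if a graph is modelled on a sufficiently deep and wide tree, then every construction with few labels must respect this tree somewhere.
At that place we can count the labels exactly.
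Deep trees in which all possible neighbourhoods occur were also used in~\cite{BD23}.
Our main lemma uses a nested-interval argument of the kind used to show that trees have unbounded pathwidth (see, for example,~\cite{EST94}).
To apply the lemma to dense graphs we use subgraph and bipartite complementations, which are standard tools in this area~\cite{KLM09}.

\medskip
\noindent
{\bf Consequences.}
The case $k=2$ of Theorem~\ref{t-tw} shows that the largest clique-width of a series-parallel graph (a graph of treewidth at most~$2$) is~$6$.
Next, recall that $\nlc(\overline{G})=\nlc(G)$~\cite{Wa94} and $\nlc(G)\leq\cw(G)$~\cite{Jo98} for every graph~$G$; see also~\cite{Gu17}.
The graph~$\overline{G}$ from Theorem~\ref{t-co} therefore has NLC-width at most~$k$, and by~\eqref{e-nlc} its NLC-width is at least~$k$.

\begin{corollary}\label{c-nlc}
For every $k\geq 4$, there is a graph of NLC-width~$k$ and clique-width~$2k$.
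\end{corollary}

\medskip
\noindent
{\bf Future Work.}
Theorem~\ref{t-co} fails for $k=2$, since the graphs of clique-width at most~$2$ are the cographs~\cite{CO00}, and this class is closed under complementation.
Our construction does not cover $k=3$.

\begin{oproblem}
Is there a graph of clique-width~$3$ whose complement has clique-width~$6$?
\end{oproblem}

The number of vertices in our graphs for Theorems~\ref{t-tw} and~\ref{t-rw} is doubly exponential in~$k$.
It would be interesting to know whether $2^{O(k)}$ vertices suffice.

\section{Preliminaries}\label{s-prelim}

All graphs are finite, simple and undirected, and~$N(v)$ is the set of neighbours of a vertex~$v$.
Two disjoint vertex sets are {\em complete} to each other if all edges between them are present and {\em anti-complete} if none is.
A vertex $z\notin\{a,b\}$ {\em distinguishes}~$a$ and~$b$ if it is adjacent to exactly one of them.
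A set~$Y$ {\em splits} a set~$D$ if both $D\cap Y$ and $D\setminus Y$ are non-empty.

A graph is {\em chordal} if its vertices can be ordered so that the earlier neighbours of each vertex form a clique.
The {\em treewidth} of~$G$ is the least~$k$ such that~$G$ is a subgraph of a chordal graph with no clique on $k+2$ vertices.

A {\em hierarchy} of~$G$ is a family of non-empty vertex sets, called {\em clusters}, obtained as follows.
We start with the cluster~$V(G)$ and repeatedly partition each cluster of size at least~$2$ into two clusters, which we call its {\em parts}.
The {\em cut-rank}~$\rho_G(Y)$ of $Y\subseteq V(G)$ is the rank over~$\mathbb{F}_2$ of the submatrix of the adjacency matrix with rows~$Y$ and columns $V(G)\setminus Y$.
The {\em rank-width} of~$G$ is the least~$k$ such that~$G$ has a hierarchy in which every cluster has cut-rank at most~$k$.

A {\em subgraph complementation} on a vertex set~$A$ exchanges edges and non-edges inside~$A$.
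A {\em bipartite complementation} exchanges edges and non-edges between two disjoint vertex sets.
We use three facts about the cut-rank of a set $Y\subseteq V(G)$.

\begin{enumerate}[\bf F{a}ct 1.]
\item\label{f-comp} A subgraph complementation changes~$\rho_G(Y)$ by at most~$1$, and a bipartite complementation changes it by at most~$2$.
\item\label{f-split} If $D_1,\ldots,D_n$ are pairwise disjoint and anti-complete and each induces a connected subgraph, then~$Y$ splits at most~$\rho_G(Y)$ of them.
\item\label{f-tri} If $a_1b_1,\ldots,a_nb_n$ are disjoint edges and~$a_i$ is non-adjacent to~$b_j$ whenever $i>j$, then~$Y$ splits at most~$2\rho_G(Y)$ of the pairs $\{a_i,b_i\}$.
\end{enumerate}

\noindent
Fact~\ref{f-comp} holds because the operations add a matrix of rank at most~$1$ and at most~$2$, respectively.
For Fact~\ref{f-split}, choose in each split set an edge with exactly one end in~$Y$; these edges give an identity submatrix.
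For Fact~\ref{f-tri}, the split pairs with $a_i\in Y$ give a triangular submatrix with ones on the diagonal, and so do the split pairs with $b_i\in Y$.

\subsection{Clique-width}

An {\em expression} builds a graph with labelled vertices.
It may create a single labelled vertex, form the disjoint union of two graphs already built, {\em join} two distinct labels (add all missing edges between vertices with the first label and vertices with the second), or {\em rename} one label to another.
The {\em clique-width} of~$G$ is the least number of labels in an expression for~$G$.
The NLC-width is defined by a similar set of operations~\cite{Wa94}; we need only the properties quoted in Section~\ref{s-intro}.

The vertex sets of the subexpressions of an expression for~$G$ form a hierarchy of~$G$.
The {\em labels at} a cluster~$Y$ with $|Y|\geq 2$ are the labels held by its vertices immediately after the disjoint union that forms~$Y$.
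The following observations are standard.

\begin{lemma}\label{l-labels}
Consider an expression for~$G$ with at most~$w$ labels.
Then every cluster has cut-rank at most~$w$.
Moreover, if~$P$ is a part of a cluster~$Y$, then two distinct vertices $a,b\in Y$ have different labels at~$Y$ in each of the following cases:
\begin{enumerate}[(i)]
\item $a\in P$ and some $z\notin P$ is adjacent to~$a$ but not to~$b$ (we allow $z=b$);
\item $a,b\in P$ and some vertex outside~$P$ distinguishes them;
\item some vertex outside~$Y$ distinguishes them.
\end{enumerate}
\end{lemma}

\begin{proof}
In case~(i), the edge~$az$ is created by a join that takes place after~$Y$ is formed.
If~$a$ and~$b$ have the same label at~$Y$, then they still have the same label at this join.
Hence $z\neq b$ and the join also creates the edge~$bz$, a contradiction.
Cases~(ii) and~(iii) follow from case~(i), after exchanging~$a$ and~$b$ or the two parts if necessary.
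By~(iii), the matrix defining~$\rho_G(Y)$ has at most~$w$ distinct rows.\qed
\end{proof}

\section{Hierarchies of Tree-Like Graphs}\label{s-tool}

In this section we prove the two lemmas on which our theorems are based.
Given positive integers~$k$ and~$w$, which will be specified in each application, let
\[
c=2(w+k),\qquad M=3c+2,\qquad L=8c+4,\qquad h=(k+1)(c+1)+2.
\]
For $q\geq 1$, let~$F_q$ be the rooted tree in which all leaves have depth~$h$ and the children of each non-leaf node are divided into~$q$ numbered {\em families} of~$L$ nodes each.
The {\em height} of a node is~$h$ minus its depth.
A {\em ladder} is a sequence of nodes $x_0,y_0,\ldots,x_c,y_c$ in which~$y_i$ is a child of~$x_i$ for all $i\leq c$, and~$x_{i+1}$ is a child of~$x_i$ different from~$y_i$ for all $i<c$.

A graph~$G$ is {\em built on~$F_q$} if~$V(G)$ is partitioned into a set~$Z$ of at most~$k$ vertices and one set~$V_x$ for each node~$x$ of~$F_q$, where $x\in V_x$.
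Thus the nodes of~$F_q$ are vertices of~$G$.
We call~$V_x$ the {\em head} of~$x$.
The {\em piece}~$D_x$ of~$x$ is the union of the heads of~$x$ and all its descendants.
A hierarchy of~$G$ is {\em tame} if every cluster~$Y$ satisfies the following conditions:
\begin{enumerate}[(T1)]
\item for every node~$x$, the set~$Y$ splits at most~$c$ of the pieces of the children of~$x$;
\item for every ladder $x_0,y_0,\ldots,x_c,y_c$, the set~$Y$ splits at most~$c$ of the $c+1$ pairs $\{x_i,y_i\}$.
\end{enumerate}

A cluster~$X$ {\em captures} a non-leaf node~$v$ if $v\in X$ and each family of children of~$v$ has at least~$M$ members whose pieces are contained in~$X$.
For example, $V(G)$ captures the root.
A {\em chain} is a sequence of clusters $Y_0\subset Y_1\subset\cdots\subset Y_m$ such that~$Y_{j-1}$ is a part of~$Y_j$ for $1\leq j\leq m$.
Its {\em side clusters} are the other parts $X_j=Y_j\setminus Y_{j-1}$.
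If $Y\subseteq C$ are clusters, then there is a chain from~$Y$ to~$C$.

\begin{lemma}\label{l-side}
Let~$G$ be built on~$F_q$, and let $Y_0\subset\cdots\subset Y_m$ be a chain in a tame hierarchy of~$G$.
Let~$u$ be a node of height at least $c+1$ with $D_u\subseteq Y_m\setminus Y_0$.
Then there are a side cluster~$X_j$ and a node $v\in D_u$, at distance at most~$c$ from~$u$ in~$F_q$, such that~$X_j$ captures~$v$ and contains no other node of the path from~$u$ to~$v$ in~$F_q$.
\end{lemma}

\begin{proof}
For $a\in D_u$, let~$\pos(a)$ be the index~$j$ with $a\in X_j$, and write $X(a)=X_{\pos(a)}$.
Call a node $x\in D_u$ {\em clear} if $D_x\cap X(x')=\emptyset$ for every node $x'\neq x$ on the path from~$u$ to~$x$.
The node~$u$ is clear.
If~$x$ is clear, then~$X(x)$ contains no node of this path other than~$x$.
It therefore suffices to find a clear node~$v$, at distance at most~$c$ from~$u$, that is captured by~$X(v)$.
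Suppose that no such node exists.
We will construct a ladder that violates~(T2).

Let $x_0=u$.
Suppose that $0\leq i\leq c$ and that~$x_i$ is a clear node at distance~$i$ from~$u$.
Then~$x_i$ is not a leaf, and~$X(x_i)$ does not capture it.
So in some family of children of~$x_i$, at most $M-1$ members have their pieces inside~$X(x_i)$.
By~(T1), at least $L-(M-1)-c=4c+3$ children of~$x_i$ have pieces disjoint from~$X(x_i)$.
These children are clear, and their positions differ from~$\pos(x_i)$.
Choose a set~$U$ of $2c+2$ of them whose positions are all greater than~$\pos(x_i)$ or all smaller than~$\pos(x_i)$.

Let $y_i\in U$ be a node whose position is furthest from~$\pos(x_i)$, and let $\alpha_i<\beta_i$ be the two numbers $\pos(x_i)$ and~$\pos(y_i)$.
Then $U\subseteq Y_{\beta_i}\setminus Y_{\alpha_i-1}$.
As $|U\setminus\{y_i\}|=2c+1$, condition~(T1) gives a node $x_{i+1}\in U\setminus\{y_i\}$ whose piece is split by neither~$Y_{\beta_i}$ nor~$Y_{\alpha_i-1}$.
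Hence every vertex of~$D_{x_{i+1}}$ has its position in the interval $[\alpha_i,\beta_i]$.

We obtain a ladder $x_0,y_0,\ldots,x_c,y_c$ with
$[\alpha_0,\beta_0]\supseteq\cdots\supseteq[\alpha_c,\beta_c]$.
In particular, $\alpha_i\leq\alpha_c<\beta_i$ for every $i\leq c$.
Therefore~$Y_{\alpha_c}$ splits all $c+1$ pairs $\{x_i,y_i\}$, contradicting~(T2).\qed
\end{proof}

The second lemma finds three siblings whose pieces arrive in a known order.
We use it in Sections~\ref{s-rw} and~\ref{s-co}.

\begin{lemma}\label{l-three}
Let~$G$ be built on~$F_q$.
In every tame hierarchy of~$G$ there is a chain $Y_0\subset\cdots\subset Y_m$ with $Y_m\cap Z=\emptyset$, together with three distinct nodes $u_1,u_2,u_3$ of height at least $c+2$ that belong to a common family, such that
\[
D_{u_1}\subseteq Y_0,\qquad D_{u_2}\subseteq Y_m\setminus Y_0,\qquad D_{u_3}\cap Y_{m-1}=\emptyset.
\]
\end{lemma}

\begin{proof}
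We first find a cluster~$C$ that is disjoint from~$Z$ and captures a node~$v$ of height at least $c+3$.
Start with $C=V(G)$, and let~$v$ be the root.
While~$C$ contains a vertex $z\in Z$, choose a child~$u$ of~$v$ with $D_u\subseteq C$ and apply Lemma~\ref{l-side} to~$u$ and the chain from~$\{z\}$ to~$C$.
Replace~$C$ and~$v$ by the resulting side cluster and node.
Each such step removes a vertex of~$Z$ from~$C$ and reduces the height of~$v$ by at most $c+1$.
There are at most~$k$ steps, so the height of~$v$ is always at least $h-k(c+1)=c+3$.

Let~$U$ be a set of~$M$ children of~$v$, all in one family, whose pieces lie in~$C$.
Let $Y_0\subseteq C$ be a minimal cluster that contains the piece of some $u_1\in U$.
Neither part of~$Y_0$ contains the piece of a member of~$U$, so by~(T1) each part intersects at most~$c$ of these pieces.
Hence the set~$U'$ of members of~$U$ whose pieces are disjoint from~$Y_0$ has size at least $M-2c=c+2$.

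Follow the chain from~$Y_0$ to~$C$, and stop at the first cluster~$Y_m$ that contains the piece of some $u_2\in U'$.
Then $m\geq 1$, and~$Y_{m-1}$ contains the piece of no member of~$U'$.
By~(T1), it intersects at most~$c$ of these pieces.
So there is a node $u_3\in U'\setminus\{u_2\}$ with $D_{u_3}\cap Y_{m-1}=\emptyset$.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-tw}}\label{s-tw}

We first use Lemma~\ref{l-side} to find a cluster in which~$2^k$ vertices have distinct neighbourhoods in a set of~$k$ outside vertices.
We then use the lemma again to show that a further~$2^{k-1}$ labels are needed while all of these~$2^k$ labels are in use.

\restated{t-tw}{For every $k\geq 1$, there is a chordal graph of treewidth~$k$ and clique-width $3\cdot 2^{k-1}$.}

\begin{proof}
Let $w=3\cdot 2^{k-1}$, and let $Z=\{z_1,\ldots,z_k\}$.
We give each node~$x$ of~$F_k$ a $k$-tuple $(s_1(x),\ldots,s_k(x))$ of distinct vertices, and we let~$S_x$ be the set of its entries.
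The tuple of the root is $(z_1,\ldots,z_k)$.
If~$y$ is in the $i$th family of children of~$x$, then its tuple is obtained from that of~$x$ by replacing the $i$th entry with~$x$.

We construct~$G$ by starting with a clique on~$Z$ and processing the nodes from the root downwards.
For each node~$x$ we add the vertex~$x$ and make it complete to~$S_x$.
Then, for every proper subset $A\subsetneq S_x$, we add a vertex~$x_A$ with $N(x_A)=A\cup\{x\}$.
The head~$V_x$ consists of~$x$ and these vertices~$x_A$.

By induction, every set~$S_x$ is a clique.
So the earlier neighbours of each vertex form a clique of size at most~$k$.
Since~$Z$ and the root form a clique of size $k+1$, the graph~$G$ is chordal and has treewidth~$k$.
The following properties are immediate from the construction.
\begin{enumerate}[(a)]
\item Every piece~$D_x$ induces a connected subgraph, and its neighbours outside~$D_x$ lie in~$S_x$, which consists of proper ancestors of~$x$ and vertices of~$Z$.
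\item If~$y$ is in the $i$th family of children of~$x$ and $A\subseteq S_x\setminus\{s_i(x)\}$, then $A\subsetneq S_y$.
Hence~$y_A$ exists and $N(y_A)\cap S_x=A$.
\end{enumerate}
By~\eqref{e-tw}, $\cw(G)\leq w$.
Fix any expression for~$G$ with at most~$w$ labels.
We will show that it uses~$w$ labels.

\clm{\label{c-tw-tame}The hierarchy of the expression is tame.}
By Lemma~\ref{l-labels}, every cluster has cut-rank at most~$w$.
By~(a), the pieces of the children of a node are connected and pairwise anti-complete, so Fact~\ref{f-split} gives~(T1).
In a ladder, $x_i$ is adjacent to~$y_i$.
For $i>j$, the nodes~$x_i$ and~$y_j$ lie in the pieces of distinct siblings, so they are non-adjacent.
As $2w\leq c$, Fact~\ref{f-tri} gives~(T2).

\clm{\label{c-tw-out}Some cluster~$C$ captures a node~$v$ of height at least $c+3$ such that $C\cap S_v=\emptyset$.}
We show by induction on $i\in\{0,\ldots,k\}$ that some cluster~$C$ captures a node~$v$ of height at least $h-i(c+1)$ with $s_1(v),\ldots,s_i(v)\notin C$.
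For $i=0$, take~$V(G)$ and the root.
Suppose that~$C$ and~$v$ have this property for $i-1$.
Choose~$u$ in the $i$th family of children of~$v$ with $D_u\subseteq C$.
Apply Lemma~\ref{l-side} to~$u$ and the chain from~$\{v\}$ to~$C$.
We obtain a cluster $X\subseteq C\setminus\{v\}$ that captures a node~$v'$ of height at least $h-i(c+1)$.
As $s_i(u)=v$, none of $s_1(u),\ldots,s_i(u)$ lies in~$X$.
Each entry~$s_t(v')$ is either~$s_t(u)$ or a node other than~$v'$ on the path from~$u$ to~$v'$.
Hence $s_1(v'),\ldots,s_i(v')\notin X$.
This proves Claim~\ref{c-tw-out}.

\medskip
\noindent
Fix such~$C$ and~$v$, let $S=S_v$, and let $\{v\}=Y_0\subset\cdots\subset Y_m=C$ be the chain from~$\{v\}$ to~$C$.
For $T\subsetneq S$, a {\em $T$-witness} is a vertex of the form~$y_T$, where~$y$ is a child of~$v$.
By~(b), $C$ contains a $T$-witness for every $T\subsetneq S$.
Let~$\ell$ be the least index such that~$Y_\ell$ contains a $T$-witness~$a_T$ for every $T\subsetneq S$.
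Note that $\ell\geq 1$.

\clm{\label{c-tw-late}There is a child~$u$ of~$v$ such that $D_u\subseteq C\setminus Y_{\ell-1}$ and~$D_u$ contains none of the vertices~$a_T$.}
Choose $T\subsetneq S$ such that~$Y_{\ell-1}$ contains no $T$-witness, and choose~$i$ with $s_i(v)\notin T$.
By~(b), the piece of every child in the $i$th family contains a $T$-witness, so none of these pieces is contained in~$Y_{\ell-1}$.
By~(T1), at most~$c$ of them intersect~$Y_{\ell-1}$.
At most $2^k-1\leq c$ of them contain one of the chosen witnesses.
At least $M>2c$ of them lie in~$C$, and the claim follows.

\medskip
\noindent
Apply Lemma~\ref{l-side} to~$u$ and the chain $Y_{\ell-1}\subset\cdots\subset Y_m$.
We obtain an index $j\geq\ell$ and a node $v'\in D_u$ captured by~$X_j$.
Every vertex of~$S_{v'}$ lies in $S\cup\{v\}$ or is a node other than~$v'$ on the path from~$u$ to~$v'$.
Therefore $S_{v'}\cap X_j=\emptyset$.

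Let~$z$ be the parent of~$v'$.
Then $z\in S_{v'}$ and $z\in\{v\}\cup D_u$.
For each set $R\subseteq S_{v'}$ with $z\in R$, choose $b_R\in X_j\cap D_u$ with $N(b_R)\cap S_{v'}=R$.
If $R=S_{v'}$, we take $b_R=v'$.
Otherwise~$b_R$ exists by~(b), since~$X_j$ captures~$v'$.

\clm{\label{c-tw-count}The vertex~$v$, the vertices~$a_T$ and the vertices~$b_R$ have pairwise different labels at~$Y_j$.}
All of these vertices lie in~$Y_j$.
The vertex~$v$ and the vertices~$a_T$ have distinct neighbourhoods in~$S$, and $S\cap Y_j=\emptyset$, so Lemma~\ref{l-labels}(iii) applies to them.
The vertices~$b_R$ lie in the part~$X_j$ and have distinct neighbourhoods in~$S_{v'}$, so Lemma~\ref{l-labels}(ii) applies to them.

Next consider~$b_R$ and~$a_T$.
The vertex $z\notin X_j$ is adjacent to~$b_R$.
It is not adjacent to~$a_T$, because the neighbours of~$a_T$ are the vertices of~$T$ and a child of~$v$ different from~$u$.
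So Lemma~\ref{l-labels}(i) applies.

Finally consider~$b_R$ and~$v$.
The vertex of $S\setminus S_u$ lies outside~$Y_j$ and is adjacent to~$v$.
By~(a), it has no neighbour in~$D_u$.
So Lemma~\ref{l-labels}(iii) applies, and Claim~\ref{c-tw-count} is proved.

\medskip
\noindent
By Claim~\ref{c-tw-count}, the expression uses at least $1+(2^k-1)+2^{k-1}=w$ labels.
We conclude that $\cw(G)=w$.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-rw}}\label{s-rw}

We start with a graph of rank-width~$1$ and apply $k-1$ subgraph complementations to it.
We then find a cluster whose two parts each need~$2^k$ labels and have at most one of these labels in common.

\restated{t-rw}{For every $k\geq 1$, there is a graph of rank-width~$k$ and clique-width $2^{k+1}-1$.}

\begin{proof}
Let $w=2^{k+1}-1$ and $r=k-1$.
For each node~$x$ of~$F_1$, let $V_x=\{x_\alpha\;|\;\alpha\in\mathbb{F}_2^r\}$, where $x_0=x$, and let $Z=\{z_1,\ldots,z_r\}$.
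The {\em vector} of~$x_\alpha$ is~$\alpha$, and the vector of~$z_i$ is the $i$th unit vector.

Let~$B$ be the graph in which~$V_x$ is complete to~$V_y$ whenever~$x$ and~$y$ are distinct siblings or one is the parent of the other, and which has no other edges.
We obtain~$G$ from~$B$ by applying, for $i=1,\ldots,r$, a subgraph complementation on the set of vertices whose vector has a~$1$ in coordinate~$i$.
Thus two vertices with vectors~$\alpha$ and~$\beta$ have the same adjacency in~$G$ as in~$B$ if and only if $\langle\alpha,\beta\rangle=0$, where $\langle\cdot,\cdot\rangle$ is the standard bilinear form on~$\mathbb{F}_2^r$.
Two properties follow.
\begin{enumerate}[(a)]
\item Two vertices outside~$Z$ with different vectors are distinguished in~$G$ by a vertex of~$Z$.
\item A vertex distinguishes two vertices with the same vector in~$G$ if and only if it distinguishes them in~$B$.
\end{enumerate}

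\clm{\label{c-rw-up}$\rw(G)\leq k$.}
We form a hierarchy from the bottom up.
For each node~$x$, we merge the vertices of~$V_x$ one at a time.
If~$x$ is not a leaf, we also merge the pieces of its children one at a time and then merge their union with~$V_x$.
At the end we add the vertices of~$Z$ one at a time.
For each cluster~$Y$ formed in this way, all vertices of~$Y$ that have a $B$-neighbour outside~$Y$ have the same $B$-neighbours outside~$Y$.
Hence $\rho_B(Y)\leq 1$, and Fact~\ref{f-comp} gives $\rho_G(Y)\leq 1+r=k$.

\medskip
\noindent
By Claim~\ref{c-rw-up} and~\eqref{e-rw}, $\cw(G)\leq w$.
Fix any expression for~$G$ with at most~$w$ labels.

\clm{\label{c-rw-tame}The hierarchy of the expression is tame.}
By Lemma~\ref{l-labels} and Fact~\ref{f-comp}, every cluster~$Y$ satisfies $\rho_B(Y)\leq w+r$.
Given a node~$x$, apply a subgraph complementation in~$B$ on the union of the heads of its children.
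Afterwards the pieces of these children are connected and pairwise anti-complete.
By Facts~\ref{f-comp} and~\ref{f-split}, $Y$ splits at most $w+r+1\leq c$ of them, so~(T1) holds.
In a ladder, $x_i$ is adjacent to~$y_j$ in~$B$ if and only if $i\in\{j,j+1\}$.
As $2(w+r)\leq c$, Fact~\ref{f-tri}, applied in~$B$ to the pairs in reverse order, gives~(T2).

\medskip
\noindent
Take the chain and the nodes $u_1,u_2,u_3$ given by Lemma~\ref{l-three}, and apply Lemma~\ref{l-side} to~$u_2$.
We obtain a side cluster $X=X_j$ that captures a node in~$D_{u_2}$ of height at least~$2$.
Let $Y=Y_{j-1}$.
Then $D_{u_1}\subseteq Y$, $D_{u_3}\cap Y=\emptyset$ and $Z\cap(X\cup Y)=\emptyset$.

The cluster~$X$ contains the piece of a non-leaf node in~$D_{u_2}$.
So we can choose a node $x\in D_{u_2}$ and a child~$x'$ of~$x$ with $V_x\cup V_{x'}\subseteq X$; we do this so that the depth of~$x$ is minimum.
If $x=u_2$, let $p=u_1$.
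Otherwise the head of the parent of~$x$ is not contained in~$X$, and we let~$p$ be a vertex of this head outside~$X$.
In both cases $p\notin X$ and $p\in V_{u_1}\cup D_{u_2}$, and in~$B$ the vertex~$p$ is complete to~$V_x$ and anti-complete to~$V_{x'}$.

Write $y=u_1$, let~$y'$ be a child of~$y$, and let~$y''$ be a child of~$y'$.
Define
\[
W=V_y\cup V_{y''}\cup V_x\cup(V_{x'}\setminus\{x'\}).
\]
Then $|W|=4\cdot 2^r-1=w$.

\clm{\label{c-rw-count}The vertices of~$W$ have pairwise different labels at $X\cup Y$.}
By~(a) and Lemma~\ref{l-labels}(iii), we only need to compare vertices with the same vector~$\alpha$.
The vertices $y_\alpha,y''_\alpha\in Y$ are distinguished in~$B$ by $u_3\notin Y$.
The vertices $x_\alpha,x'_\alpha\in X$ are distinguished in~$B$ by $p\notin X$.
By~(b) and Lemma~\ref{l-labels}(ii), each of these two pairs has two different labels.
It remains to compare a vertex of $W\cap Y$ with a vertex of $W\cap X$.

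\smallskip
\noindent
{\bf Case 1.} $\alpha\neq 0$.\\
Choose~$\beta$ with $\langle\alpha,\beta\rangle=1$, and consider $y'_\beta\notin X$.
In~$B$ this vertex is adjacent to~$y_\alpha$ and~$y''_\alpha$ and non-adjacent to~$x_\alpha$ and~$x'_\alpha$.
So in~$G$ it is adjacent to~$x_\alpha$ and~$x'_\alpha$ and non-adjacent to~$y_\alpha$ and~$y''_\alpha$.
Lemma~\ref{l-labels}(i) applies to all four pairs.

\smallskip
\noindent
{\bf Case 2.} $\alpha=0$.\\
We must compare~$x$ with~$y''$ and with~$y$.
These three vertices have the same neighbours in~$G$ as in~$B$.
The vertex $p\notin X$ is adjacent to~$x$ but not to~$y''$, so Lemma~\ref{l-labels}(i) applies to~$x$ and~$y''$.
If $x=u_2$, then $x\in X$ is adjacent to $y\notin X$.
If $x\neq u_2$, then $u_3\notin Y$ is adjacent to $y\in Y$ but not to~$x$.
In both cases Lemma~\ref{l-labels}(i) applies to~$x$ and~$y$.
This proves Claim~\ref{c-rw-count}.

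\medskip
\noindent
Therefore $\cw(G)=2^{k+1}-1$.
By~\eqref{e-rw}, the rank-width of~$G$ is at least~$k$, so it equals~$k$ by Claim~\ref{c-rw-up}.\qed
\end{proof}

\section{The Proof of Theorem~\ref{t-co}}\label{s-co}

In our last construction, pieces with~$k$ labels each can share all of their labels when they are combined in~$G$, but not when they are combined in~$\overline{G}$.
The $k$th label of a piece is held by only two vertices, so an expression could try to save a label by creating them late.
To prevent this, we divide each piece into two halves that these two vertices tell apart.

\restated{t-co}{For every $k\geq 4$, there is a graph~$G$ with $\cw(G)=k$ and $\cw(\overline{G})=2k$.}

\begin{proof}
Let $w=2k$ and $Z=\{z_1,\ldots,z_{k-1}\}$.
For each node~$x$ of~$F_2$ and each $s\in\{1,2\}$, let
$V_x^s=\{g_x^s,f_{x,1}^s,\ldots,f_{x,k-1}^s\}$.
Let $V_x=V_x^1\cup V_x^2$, where $x=g_x^1$.
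We call~$g_x^1$ and~$g_x^2$ the {\em hubs} of~$x$.
The vertex~$f_{x,i}^s$ has {\em colour}~$i$, and every hub has colour~$2$.
The {\em half}~$D_x^s$ is the union of~$V_x^s$ and the pieces of the children in the $s$th family of~$x$.
The graph~$G$ has the following edges.
\begin{enumerate}[(E1)]
\item Every vertex of~$V_x^s$ is adjacent to every other vertex of~$D_x^s$.
\item Each hub of~$x$ is adjacent to every vertex of colour~$2$ in~$D_x$ that is not a hub of~$x$.
\item If~$y$ and~$y'$ are in the same family (possibly $y=y'$), then each hub of~$y$ is adjacent to every vertex of colour~$1$ in~$D_{y'}$.
\item The vertex~$z_i$ is adjacent to every vertex of colour~$i$.
\end{enumerate}
We will repeatedly use the following consequence.
\begin{enumerate}
\item[($*$)] The pieces of two siblings in different families are anti-complete.
For distinct nodes $y,y'$ in the same family, the edges between~$D_y$ and~$D_{y'}$ are exactly those that join a hub of one of $y,y'$ to a vertex of colour~$1$ in the piece of the other.
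\end{enumerate}

\clm{\label{c-co-up}$\cw(G)\leq k$.}
We build each piece~$D_x$ with all of its edges, except for those required only by~(E3) with $y=y'=x$.
The hubs of~$x$ will have label~$k$, and every other vertex will be labelled by its colour.

To build~$D_x^s$, take the disjoint union of the pieces of the children in the $s$th family, if there are any.
Join labels~$k$ and~$1$, which creates the edges~(E3) for this family, and rename~$k$ to~$2$.
For $i=1,\ldots,k-1$, add~$f_{x,i}^s$ with label~$k$, join~$k$ to every other label and rename~$k$ to~$i$.
Then add~$g_x^s$ with label~$k$ and join~$k$ to every other label.
This creates the edges~(E1).
To obtain~$D_x$, take the disjoint union of the two halves and join~$k$ and~$2$, which creates the edges~(E2).

After building the piece of the root, rename~$k$ to~$2$.
Finally, for $i=1,\ldots,k-1$, add~$z_i$ with label~$k$, join~$k$ and~$i$, and rename~$k$ to~$i$.
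This proves Claim~\ref{c-co-up}.

\medskip
\noindent
By Claim~\ref{c-co-up} and~\eqref{e-co}, $\cw(\overline{G})\leq w$.
Fix any expression for~$\overline{G}$ with at most~$w$ labels.
Below, labels and clusters refer to this expression, while adjacency refers to~$G$.
Parts~(ii) and~(iii) of Lemma~\ref{l-labels} are unaffected by complementation.
Part~(i) now shows that distinct vertices~$a$ and~$b$ of a cluster have different labels if~$a$ lies in a part~$P$ and some $z\notin P$ is adjacent to~$b$ but not to~$a$.

\clm{\label{c-co-tame}The hierarchy of the expression is tame.}
By Lemma~\ref{l-labels} and Fact~\ref{f-comp}, every cluster~$Y$ satisfies $\rho_G(Y)\leq w+1$.
Fix a node~$x$.
For each of its two families of children, apply a bipartite complementation between the hubs of the members and the vertices of colour~$1$ in their pieces.
By~($*$), the pieces of the children of~$x$ are now pairwise anti-complete.
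Each such piece~$D_y$ is still connected, because~$f_{y,3}^s$ is adjacent to all other vertices of~$D_y^s$, and~$g_y^1$ is adjacent to~$f_{y,2}^2$.
By Facts~\ref{f-comp} and~\ref{f-split}, $Y$ splits at most $w+5\leq c$ of these pieces, so~(T1) holds.

The nodes of a ladder are hubs, so they have colour~$2$.
Hence~$x_i$ is adjacent to~$y_i$ by~(E2), and~$x_i$ is non-adjacent to~$y_j$ for $i>j$ by~($*$).
As $2(w+1)\leq c$, Fact~\ref{f-tri} gives~(T2).

\medskip
\noindent
Take the chain and the nodes $u_1,u_2,u_3$ given by Lemma~\ref{l-three}.
For each $s\in\{1,2\}$, apply Lemma~\ref{l-side} to a child of~$u_2$ in its $s$th family.
This gives an index~$j_s$ and a proper descendant~$y_s$ of~$u_2$ with
$V_{y_s}\subseteq X_{j_s}\cap D_{u_2}^s$.
Choose $\{s,t\}=\{1,2\}$ so that $j_t\leq j_s$, and let $X=X_{j_s}$ and $Y=Y_{j_s-1}$.
Then $D_{u_1}\subseteq Y$, $D_{u_3}\cap Y=\emptyset$, $Z\cap(X\cup Y)=\emptyset$ and $V_{y_t}\subseteq X\cup Y$.
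By~(E4) and Lemma~\ref{l-labels}(iii), vertices of different colours have different labels at $X\cup Y$.

Let $g=g_{u_1}^1$, and for $1\leq i\leq k-1$ let $a_i=f_{u_1,i}^1\in Y$ and $b_i=f_{y_s,i}^1\in X$.

\clm{\label{c-co-most}The $2k-1$ vertices $g,a_1,\ldots,a_{k-1},b_1,\ldots,b_{k-1}$ have pairwise different labels at $X\cup Y$.
Moreover, no vertex of $X\cap D_{u_2}$ has the same label as one of $g,a_1,\ldots,a_{k-1}$.}
By~($*$), the vertex $f_{u_3,1}^1\notin Y$ is adjacent to~$g$ but not to~$a_2$.
So~$g$ and~$a_2$ have different labels by Lemma~\ref{l-labels}(ii).
It remains to prove the second statement.
Let~$z$ be a vertex of colour~$3$ in the head of a child in the first family of~$u_1$.
Then $z\notin X$.
By~(E1), $z$ is adjacent to all of $g,a_1,\ldots,a_{k-1}$, and by~($*$) it has no neighbour in~$D_{u_2}$.
So Lemma~\ref{l-labels}(i) applies, and Claim~\ref{c-co-most} is proved.

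\medskip
\noindent
We now find a vertex $e\in X\cup Y$ with one further label.

\smallskip
\noindent
{\bf Case 1.} {\em Some hub~$e$ of~$u_2$ lies in $X\cup Y$.}\\
As~$e$ has colour~$2$, we need only compare it with~$b_2$, $a_2$ and~$g$.
By~($*$), the vertex $a_1\notin X$ is adjacent to~$e$ but not to $b_2\in X$.
So~$e$ and~$b_2$ have different labels by Lemma~\ref{l-labels}(i).
If $e\in X$, then its label differs from those of~$a_2$ and~$g$ by Claim~\ref{c-co-most}.
Suppose that $e\in Y$.
The vertex $b_2\notin Y$ is adjacent to~$e$ by~(E2) and non-adjacent to~$a_2$ and~$g$ by~($*$).
So Lemma~\ref{l-labels}(ii) gives the same conclusion.

\smallskip
\noindent
{\bf Case 2.} {\em Both hubs of~$u_2$ lie outside $X\cup Y$.}\\
Let $e=f_{y_t,3}^1$, so $e\in(X\cup Y)\cap D_{u_2}^t$.
As~$e$ has colour~$3$, we need only compare it with~$a_3$ and~$b_3$.
The hub~$g_{u_2}^t$ is adjacent to~$e$ by~(E1).
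It is not adjacent to~$a_3$ by~($*$).
It is not adjacent to~$b_3$, which has colour~$3$ and lies in the other half of~$D_{u_2}$.
So Lemma~\ref{l-labels}(iii) applies to both pairs.

\medskip
\noindent
In both cases the expression uses~$2k$ labels.
Hence $2k=\cw(\overline{G})\leq 2\cw(G)\leq 2k$, and therefore $\cw(G)=k$.\qed
\end{proof}

\end{document}
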